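\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathbb P}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{subsection}

\begin{document}

\title[Donkin's Tilting Module Conjecture in type A]{Donkin's Tilting Module Conjecture for $\SL_5$, and for $\SL_6$ and $\SL_7$ in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper Donkin's Tilting Module Conjecture is proved for $\SL_5(k)$ in every positive characteristic, and for $\SL_6(k)$ and $\SL_7(k)$ in characteristic $2$. The proof rests on a new criterion involving parity sheaves on the affine Grassmannian. It uses neither tables of decomposition numbers nor machine computation.
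\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $G$ be a simple, simply connected algebraic group over an algebraically closed field $k$ of characteristic $p>0$, with root system $\Phi$ and Coxeter number $h$. Donkin's Tilting Module Conjecture (TMC) \cite{Don} predicts that every projective indecomposable module for a Frobenius kernel $G_r$ is the restriction of an indecomposable tilting $G$-module. It refines the Humphreys-Verma Conjecture, which only asks for a $G$-structure.

For a long time the best general bound for the TMC was $p\geq 2h-2$. Bendel, Nakano, Pillen and Sobaje lowered it to $p\geq 2h-4$ in \cite{BNPS3}. They also found counterexamples, for suitable primes, in every type other than $\mathrm A_n$ and $\mathrm B_2$ \cite{BNPS0,BNPS2}. The main theorem of \cite{BNPS1} establishes the conjecture for all $p$ in types $\mathrm A_1$, $\mathrm A_2$, $\mathrm A_3$ and $\mathrm B_2$, and for $p\neq2$ in type $\mathrm G_2$. In type $\mathrm A_4$ the general bound leaves the primes $2$, $3$ and $5$. The first of these was recently settled in \cite{BNPS4}, where the other two are recorded as open. We finish type $\mathrm A_4$, and go two ranks further in characteristic $2$.

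\begin{theorem}\label{T:main}
The Tilting Module Conjecture holds, for all $r\geq1$, if
\begin{itemize}
\item[(a)] $\Phi=\mathrm A_4$ and $p$ is arbitrary;
\item[(b)] $\Phi=\mathrm A_5$ or $\mathrm A_6$, and $p=2$.
\end{itemize}
\end{theorem}

In these cases it follows that the Humphreys-Verma Conjecture holds and, by \cite[Theorem 9.4.1]{KN}, that $\St_r\otimes L(\la)$ is tilting for every $p^r$-restricted weight $\la$. We do not settle type $\mathrm A_5$ for $p=3,5,7$, and we do not improve the general bound.

The verifications in \cite{BNPS1,BNPS4} rely largely on good $p$-filtrations. Here we use the character formulas of Riche and Williamson \cite{RW1,RW2} to turn the TMC into a statement about the parity sheaves of Juteau, Mautner and Williamson \cite{JMW}. These sheaves need not have the stalks predicted in characteristic zero. Our criterion, Theorem~\ref{T:criterion}, allows such a discrepancy as long as it is governed by simple Weyl modules. It can therefore be checked from bounds on the stalks, without determining the tilting characters.

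\subsection{}
Section~\ref{S:dict} fixes notation and translates the conjecture into geometry. The criterion is proved in Section~\ref{S:crit}, and the tools for bounding stalks are developed in Section~\ref{S:stalks}. Section~\ref{S:A4} treats $\SL_5$ for odd $p$, and Section~\ref{S:two} treats $\SL_n$ for $n\leq7$ and $p=2$. Together they prove Theorem~\ref{T:main}.

\section{Tilting Modules and Parity Sheaves}\label{S:dict}

\subsection{Notation}
From now on $G=\SL_n$, and we follow the conventions of \cite{BNPS1,Jan}. A dominant weight is written as a weakly decreasing sequence of integers $\la=(\la_1,\dots,\la_n)$, whose entries are its \emph{parts}. It is also regarded as a weight of $\GL_n$. The simple, Weyl, induced and indecomposable tilting modules are $L(\la)$, $\Delta(\la)$, $\nabla(\la)$ and $T(\la)$. We write $\chi(\la)$ for the Weyl character and $s(\la)$ for the sum over the orbit of $\la$ under the Weyl group $W$.

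We say that the TMC \emph{holds for} $\la\in X_1$ if
$$T((p-1)\rho+\la)|_{G_1T}\cong\widehat Q_1((p-1)\rho+w_0\la).$$
The right side is always a summand of the left, so it is enough to compare characters. If the TMC holds for every $\la\in X_1$, then it holds for all $r\geq 1$ \cite[Proposition 2.2.2]{BNPS1}.

\subsection{Lattices}\label{SS:lattices}
Let $\Gr$ be the affine Grassmannian of $\mathbb C[[t]]$-lattices in $\mathbb C((t))^n$. A \emph{chain of period $e$} is a family of lattices $L_s\supseteq L_{s+1}$, $s\in\mathbb Z$, with $L_{s+e}=tL_s$. The period is independent of $p$ unless stated otherwise.

For $\Lambda\in\Gr$, the images of the $\Lambda\cap L_s$ filter $\Lambda/t\Lambda$. The \emph{type} of $\Lambda$ is the weakly decreasing sequence $\la$ in which the multiplicity of $s$ is the dimension of the $s$th graded piece. The number of parts congruent to $s$ modulo $e$ is $\dim L_s/L_{s+1}$, and every weakly decreasing sequence is a type for some chain. Each lattice has a basis adapted to the chain. Hence the lattices of type $\la$ form one orbit $O_\la$ of the stabilizer of the chain, of dimension
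$$\ell(\la)=\sum_{i<j}\left\lfloor\frac{\la_i-\la_j}{e}\right\rfloor .$$
The sum of the parts is constant on each connected component of $\Gr$. A lattice of type $\la$ satisfies
\begin{equation}\label{E:between}
L_{\la_1-e+1}\subseteq\Lambda\subseteq L_{\la_n}.
\end{equation}

The \emph{spread} of $\la$ is $\la_1-\la_n$, and $\la$ is \emph{restricted} if $\la_i-\la_{i+1}<e$ for all $i$. Every type can be written as $\kappa+e\ga$ with $\kappa$ restricted and $\ga$ dominant, uniquely up to multiples of $(1,\dots,1)$. The notation $\kappa+e\ga$ will always have this meaning. One has
$$\ell(\kappa+e\ga)=\ell(\kappa)+\langle\ga,2\rho^\vee\rangle.$$

Three changes of chain will be used.
\begin{itemize}
\item[(i)] Renumbering the chain adds a constant to all parts.
\item[(ii)] Passing to dual lattices replaces $\la$ by its \emph{mirror} $(-\la_n,\dots,-\la_1)$. We combine this freely with (i).
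\item[(iii)] Suppose that $e\geq2$ and that no part $\equiv c$ of $\la$ exceeds a part $\equiv c+1\pmod e$. Deleting the $L_s$ with $s\equiv c+1$ gives a chain of period $e-1$ and changes none of the numbers $\lfloor(\la_i-\la_j)/e\rfloor$. Hence $O_\la$ is dense in an orbit for the new chain. If $\la=\kappa+e\ga$, the same is true of $O_\kappa$, and $\ga$ is unchanged.
\end{itemize}

\subsection{Parity sheaves}\label{SS:parity}
All complexes have coefficients in $k$ and are constructible with respect to the orbits of an Iwahori subgroup fixing the chain. Let $\E_\la$ be the indecomposable parity complex with support $\overline{O_\la}$ that extends $k[\ell(\la)]$ \cite[\S4.1]{JMW}. It is self-dual and equivariant for the stabilizer of the chain. Define
$$d_\la(\mu)=\min\{d: H^{-\ell(\mu)-d}((\E_\la)_\Lambda)\neq0\},\qquad \Lambda\in O_\mu,$$
with $d_\la(\mu)=\infty$ if the stalk vanishes. When finite, $d_\la(\mu)\equiv\ell(\la)-\ell(\mu)\pmod 2$. The complex $\E_\la$ is perverse exactly when $d_\la(\mu)\geq0$ for all $\mu$.

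For a perverse parity complex $\F$ that is constructible along the $O_\mu$, set $m_\mu(\F)=\dim H^{-\ell(\mu)}(\F_\Lambda)$, where $\Lambda\in O_\mu$. Call $\mu$ a \emph{constituent} of $\F$ if $m_\mu(\F)\neq0$. By self-duality, the $m_\mu(\F)$ are the coefficients of the graded character of $\F$ in the Kazhdan-Lusztig basis. By \cite[Proposition 2.6]{JMW}, two such complexes satisfy
\begin{equation}\label{E:hom}
\dim\Hom(\F,\F')=\sum_\mu m_\mu(\F)\,m_\mu(\F').
\end{equation}

For a $\GL_n$-module $V$, let $\F\star V$ denote the convolution of $\F$ with the sheaf attached to $V$ by the geometric Satake equivalence \cite{MV}. We normalize so that the $i$th exterior power corresponds to passing to sublattices of colength $i$. We need the following known facts.
\begin{itemize}
\item[(S1)] Convolution preserves perverse sheaves and is exact in both variables \cite[Proposition 6]{Ga}. The functor $-\star V^*$ is left and right adjoint to $-\star V$.
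\item[(S2)] For $\kappa$ restricted, the simple perverse sheaves satisfy $\IC_\kappa\star L(\ga)\cong\IC_{\kappa+e\ga}$. This is the geometric Steinberg formula of Achar and Riche \cite{AR}. It also holds with coefficients of characteristic zero \cite{ABBGM}.
\item[(S3)] If $\F$ is parity and $T$ is tilting, then $\F\star T$ is parity, and its graded character is computed in the Hecke algebra. Indeed, up to a power of the determinant, an indecomposable $T$ is a summand of a tensor product of exterior powers, so \cite[\S4.1]{JMW} applies.
\end{itemize}
Combining (S3) with the characteristic zero case of (S2), one obtains, for $\F$ perverse and parity,
\begin{equation}\label{E:const}
m_{\kappa+e\ga}(\F\star T)=\sum_{\ga'}m_{\kappa+e\ga'}(\F)\,\big(\nabla(\ga')\otimes T:\nabla(\ga)\big).
\end{equation}

\subsection{A geometric form of the TMC}
In this subsection $e=p$. Put
$$q(\F)=\sum_\mu\dim H^\bullet(\F_\mu)\,s(\mu),$$
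where $\F_\mu$ is the stalk at a point of $O_\mu$. The next formula is a restatement of results of Riche and Williamson. For related work on these quotients of tilting characters, see \cite{AS}.

\begin{prop}\label{P:char}
For $\la$ dominant, $\ch T((p-1)\rho+\la)=\ch\St_1\cdot q(\E_\la)$.
\end{prop}

\begin{proof}
We use the spherical and antispherical modules of \cite[\S1]{RW1}, specialized at $v=1$. Their standard bases are $M_{\rho+C}$ and $N_C$, for dominant alcoves $C$, and we put $N_{wC}=\det(w)N_C$ for $w\in W$. For any alcove $C$, let $\la_C$ be the point of $p\overline C$ conjugate to $\la$ under the ordinary action of $W_p$. Let $z$ be the order of the stabilizer of $\la$ for this action.

The dominant alcoves $C$ label the Iwahori orbits in the component containing $O_\la$, and the orbit labelled by $C$ lies in $O_{\la_C}$. Let $A$ label the dense Iwahori orbit in $O_\la$. Then the $p$-canonical basis element of $\rho+A$ is
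$${}^p\underline M_{\rho+A}=\sum_C\dim H^\bullet((\E_\la)_{\la_C})\,M_{\rho+C}.$$
Every prime is good in type A. So by \cite[Theorem 1.4]{RW1}, the map $M_{\rho+C}\mapsto\sum_{w\in W}N_{\rho+wC}$ takes ${}^p\underline M_{\rho+A}$ to ${}^p\underline N_{\rho+A}$.

By \cite[Theorem 8.9]{RW2}, which holds for all primes and all blocks, the coefficient of $N_{\rho+C}$ in ${}^p\underline N_{\rho+A}$ is the multiplicity of $\nabla((p-1)\rho+\la_C)$ in $T((p-1)\rho+\la)$, whenever $(p-1)\rho+\la_C$ is dominant. Thus the map $N_{\rho+C}\mapsto\chi((p-1)\rho+\la_C)$ takes ${}^p\underline N_{\rho+A}$ to $z\ch T((p-1)\rho+\la)$.

By Brauer's formula, the composite of the two maps takes $M_{\rho+C}$ to $|\operatorname{Stab}_W(\la_C)|\ch\St_1\cdot s(\la_C)$. Each type $\mu$ in the component equals $\la_C$ for exactly $z/|\operatorname{Stab}_W(\mu)|$ dominant alcoves $C$, and the formula follows.
\end{proof}

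The idea of passing to a high Frobenius kernel in the next proof comes from Sobaje \cite{So}.

\begin{prop}\label{P:equiv}
For $\la$ restricted, the following are equivalent:
\begin{itemize}
\item[(a)] the TMC holds for $\la$;
\item[(b)] $\E_\la\star T(\nu)\cong\E_{\la+p\nu}$ for every dominant $\nu$;
\item[(c)] $\E_\la\star\St_r$ is indecomposable for every $r\geq1$.
\end{itemize}
\end{prop}

\begin{proof}
First note that $q(\E_\la\star T)=q(\E_\la)\ch T^{(1)}$ for $T$ tilting. Indeed, by parity it is enough to compute the Euler characteristics of stalks. For an exterior power, the identity then follows by summing over the torus fixed points of a Grassmannian. The exterior powers and the inverse of the determinant generate the character ring, so the identity holds in general. Note also that $O_{\la+p\nu}$ is open in the support of $\E_\la\star T(\nu)$, so that $\E_{\la+p\nu}$ is a summand.

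If (a) holds, then $T((p-1)\rho+\la)\otimes T(\nu)^{(1)}\cong T((p-1)\rho+\la+p\nu)$ by \cite[II.E.9]{Jan}. Proposition~\ref{P:char} shows that $\E_\la\star T(\nu)$ and its summand $\E_{\la+p\nu}$ have the same stalk dimensions. This gives (b), which implies (c).

Assume (c). Proposition~\ref{P:char} yields
$$\ch T((p^{r+1}-1)\rho+\la)=\ch T((p-1)\rho+\la)\cdot\ch\St_r^{(1)}.$$
Choose $r$ with $p^{r+1}>2\langle\la,\alpha_0^\vee\rangle$. By \cite[Propositions 3.1.1(b) and 3.2.1]{BNPS1}, the left side is the character of $\widehat Q_{r+1}((p^{r+1}-1)\rho+w_0\la)$. By \cite[II.11.15]{Jan}, this equals $\ch\widehat Q_1((p-1)\rho+w_0\la)\cdot\ch\St_r^{(1)}$. Cancelling $\ch\St_r^{(1)}$ gives (a).
\end{proof}

\section{A Criterion for the TMC}\label{S:crit}

\subsection{}
Let $\la$ be a restricted type such that $\E_\la$ is perverse.
\begin{itemize}
\item We call $\la$ \emph{plain} if every constituent of $\E_\la$ is restricted.
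\item We call $\la$ \emph{tame} if, for every constituent $\kappa+e\ga\neq\la$ of $\E_\la$, the type $\kappa$ is plain and $\Delta(\ga)$ is simple.
\end{itemize}
Both properties are unaffected by the changes of chain (i)--(iii). A plain type whose constituents are plain is tame.

\begin{theorem}\label{T:criterion}
If every restricted type for $e=p$ is tame, then the TMC holds for $\SL_n$.
\end{theorem}

\begin{proof}
We verify Proposition~\ref{P:equiv}(c) by induction on $\ell(\la)$. Write $\St_r=T(\nu)=\nabla(\nu)$. The complex $\E_\la\star\St_r$ is perverse and parity, so it is a direct sum of complexes $\E_\xi$ with $\xi$ among its constituents. By \eqref{E:const}, the constituent $\la$ of $\E_\la$ contributes only $\la+p\nu$, and does so once. Any other $\xi$ has the form $\kappa+p\nu'$, where some $\kappa+p\ga\neq\la$ is a constituent of $\E_\la$. Such a $\kappa$ is plain, and $\ell(\kappa)<\ell(\la)$. By induction and Proposition~\ref{P:equiv},
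\begin{equation}\label{E:ind}
\E_{\kappa+p\nu'}\cong\E_\kappa\star T(\nu')\quad\text{for all dominant }\nu'.
\end{equation}
Fix such a $\kappa$. We must show that no $\E_\kappa\star T(\nu')$ is a summand of $\E_\la\star\St_r$.

\smallskip
\emph{Step 1: factoring morphisms.} Since $\kappa$ is plain, \eqref{E:hom} and \eqref{E:const} give, for every tilting module $T$,
$$\dim\Hom(\E_\kappa\star T,\E_\la)=\sum_\ga n_\ga\,(T:\nabla(\ga)),\qquad n_\ga=\sum_{\kappa'}m_{\kappa'}(\E_\kappa)\,m_{\kappa'+p\ga}(\E_\la).$$
If $n_\ga\neq0$, then $L(\ga)=\nabla(\ga)=T(\ga)$, because $\la$ is tame. Summing over these $\ga$, set
$$U=\bigoplus_\ga L(\ga)\otimes\Hom(\E_\kappa\star L(\ga),\E_\la)\cong\bigoplus_\ga L(\ga)^{\oplus n_\ga},$$
and let $\iota:\E_\kappa\star U\to\E_\la$ be the evaluation map. We claim that
$$\Hom_{\GL_n}(T,U)\longrightarrow\Hom(\E_\kappa\star T,\E_\la),\qquad \phi\mapsto \iota\circ(1\star\phi),$$
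is bijective. The two sides have the same dimension. If $\phi$ is in the kernel, then by exactness $\iota$ vanishes on $\E_\kappa\star\operatorname{im}\phi$. By construction, $\iota$ is nonzero on $\E_\kappa\star L$ for every simple submodule $L$ of $U$. Hence $\phi=0$, and the claim follows.

The dual argument gives a module $U'\cong U$ and a map $\iota':\E_\la\to\E_\kappa\star U'$ such that every morphism $\E_\la\to\E_\kappa\star T$ has the form $(1\star\phi)\circ\iota'$. Take $T=T(\nu')\otimes\St_r^*$ and use adjunction. It follows that every composite
\begin{equation}\label{E:composite}
\E_\kappa\star T(\nu')\longrightarrow\E_\la\star\St_r\longrightarrow\E_\kappa\star T(\nu')
\end{equation}
factors through the morphism $(\iota'\iota)\star1_{\St_r}$.

\smallskip
\emph{Step 2: the image of $\iota'\iota$.} Let $\mathcal C$ be the Serre subcategory of perverse sheaves that have no composition factor of the form $\IC_{\kappa+p\ga}$. By (S1) and (S2), $\mathcal C$ is stable under convolution. Apart from one copy of $\IC_\kappa$, the composition factors of $\E_\kappa$ have smaller support, so they lie in $\mathcal C$. Therefore $\E_\kappa\star L(\ga)$ has exactly one composition factor outside $\mathcal C$, namely $\IC_{\kappa+p\ga}$.

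Consider a component $\E_\kappa\star L(\ga)\to\E_\kappa\star L(\ga')$ of $\iota'\iota$. If $\ga\neq\ga'$, its image lies in $\mathcal C$. If $\ga=\ga'$, then by \eqref{E:ind} it is an endomorphism of $\E_{\kappa+p\ga}$ that factors through the indecomposable object $\E_\la\not\cong\E_{\kappa+p\ga}$. It is therefore nilpotent. Since $\E_{\kappa+p\ga}$ is simple in the quotient by $\mathcal C$, its image again lies in $\mathcal C$.

Thus the image of $\iota'\iota$ lies in $\mathcal C$, and by Step 1 so does the image of \eqref{E:composite}. As $\E_\kappa\star T(\nu')\notin\mathcal C$, the composite \eqref{E:composite} is never the identity.
\end{proof}

\section{Techniques for Bounding Stalks}\label{S:stalks}

\subsection{Small spread}\label{SS:small}
Suppose that $\la$ has spread less than $2e$. By \eqref{E:between}, $\overline{O_\la}$ is a Schubert variety in a Grassmannian of the space $L_{\la_n}/tL_{\la_n}$. It has a small resolution of Bott-Samelson type \cite{Ze}, and $\E_\la$ is the direct image of the shifted constant sheaf. Hence $d_\la(\mu)\geq1$ for $\mu\neq\la$. In particular, \emph{a restricted type of spread less than $2e$ is plain}.

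When $n=5$, the Grassmannian is a projective space or is isomorphic to that of planes in $\mathbb C^5$. A singular Schubert variety in the latter has a small resolution given by choosing a line in the plane. The fibers have dimension at most one, so
\begin{equation}\label{E:gr25}
d_\la(\mu)\geq\max\{1,\ \ell(\la)-\ell(\mu)-2\}\qquad(n=5,\ \mu\neq\la).
\end{equation}

\subsection{Raising and lowering a part}\label{SS:raise}
The next rule is a geometric form of the familiar action of a Chevalley generator on Fock space (cf.\ \cite{LLT}).

\begin{lemma}\label{L:raise}
Let $e\geq2$, let $\la=\la'+(1,0,\dots,0)$, and put $c=\la'_1$. Then
$$d_\la(\mu)\geq\min\{d_{\la'}(\mu')+b-a\}.$$
Here the minimum is over the types $\mu'$ from which $\mu$ arises by raising one part $s\equiv c$ to $s+1$, and $b$ (resp.\ $a$) counts the parts of $\mu'$ that are greater than $s$ and congruent to $c$ (resp.\ $c+1$) modulo $e$.

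The same bound holds for $\la=\la'-(0,\dots,0,1)$ and $c=\la'_n$. In that case a part $s\equiv c$ is lowered, and $b$ (resp.\ $a$) counts the parts of $\mu'$ that are less than $s$ and congruent to $c$ (resp.\ $c-1$).
\end{lemma}

\begin{proof}
Take a chain for $\la$, and put $\Gamma=L_{c+1}/L_{c+2}$ and $g=\dim\Gamma$. A hyperplane $N\subset\Gamma$ gives a chain for $\la'$, by replacing $L_{c+1}$ with the preimage of $N$ and extending periodically. As $N$ varies, the complexes $\E_{\la'}$ form a complex on $\PP^{g-1}\times\Gr$. Let $\F$ be its direct image on $\Gr$, shifted by $g-1$. It is a convolution of parity complexes, and so it is parity.

Fix $\Lambda\in O_\mu$. For $u=c+1+je$, let $\Gamma_u$ be the image of $t^{-j}(\Lambda\cap L_u)$ in $\Gamma$. Its dimension is the number of parts of $\mu$ that are $\equiv u$ and $\leq u$. The hyperplanes that contain $\Gamma_{s+1-e}$ but not $\Gamma_{s+1}$ are those for which $\Lambda$ has type $\mu'$ relative to the new chain. They form a variety of dimension $a$. The formula for $\ell$ gives
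\begin{equation}\label{E:length}
\ell(\mu')+g-1=\ell(\mu)+a+b.
\end{equation}
So these hyperplanes contribute to $H^\bullet(\F_\Lambda)$ only in degrees at most
$$2a-\ell(\mu')-d_{\la'}(\mu')-(g-1)=-\ell(\mu)-(d_{\la'}(\mu')+b-a).$$
For $\mu'=\la'$ and $\mu=\la$ one has $a=b=0$. Hence $O_\la$ is dense in the support of $\F$, and $\E_\la$ is a summand of $\F$. This proves the first statement, and the second is its mirror.
\end{proof}

\subsection{Intersection forms}\label{SS:forms}
Let $\pi:Y\to\overline{O_\la}$ be an equivariant resolution such that $\pi_*k[\ell(\la)]$ is parity. Let $Z$ be the fiber over a point of $O_\mu$, where $\mu\neq\la$, and put $\delta=\ell(\la)-\ell(\mu)$. Intersection inside the preimage of a normal slice to $O_\mu$ defines a pairing
$$H_{\delta-d}(Z,k)\times H_{\delta+d}(Z,k)\to k.$$
Its rank is the multiplicity of $\E_\mu[d]$ in $\pi_*k[\ell(\la)]$ \cite[Theorem 3.13]{JMW}. Suppose that its left kernel is zero. Then these summands exhaust the stalk $H^{\delta-d}(Z,k)$, and therefore
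$$H^{-\ell(\mu)-d}((\E_\la)_\mu)=0.$$
If $Z'\subseteq Z$ is smooth and closed, and its normal bundle in the preimage of the slice has Euler class $\varepsilon$, then the pairing of $u\cap[Z']$ with $u'\cap[Z']$ is $\int_{Z'}\varepsilon uu'$.

\subsection{A resolution for $e=2$ and spread four}\label{SS:res}
Let $e=2$ and $\la=(4^{m_4},3^{m_3},2^{m_2},1^{m_1},0^{m_0})$, with all $m_s\geq1$. Let $Y$ be the variety of triples of lattices $(P,K,\Lambda)$ such that
$$L_1\subseteq P\subseteq K\subseteq L_0,\qquad tK\subseteq\Lambda\subseteq P,$$
$$\dim P/L_1=m_0,\qquad\dim K/P=m_2,\qquad\dim\Lambda/tK=m_0+m_1.$$
Since $t$ kills $P/tK$, this is a Grassmann bundle over a flag variety. Put $\pi(P,K,\Lambda)=\Lambda$. To a lattice $\Lambda$ in the image attach
$$R=\Lambda+L_1,\quad R'=t^{-1}\Lambda\cap L_0,\quad B=R'/R,$$
$$S=((\Lambda\cap L_1)+tL_0)/tL_0,\quad Q=(L_1/tL_0)/S.$$
The graded pieces of $\Lambda/t\Lambda$ in degrees $0,\dots,4$ are $R/L_1$, $S$, $B$, $Q$ and $L_0/R'$.

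\begin{lemma}\label{L:res}
The map $\pi$ is a resolution of $\overline{O_\la}$, and $\pi_*k[\ell(\la)]$ is parity. The types in $\overline{O_\la}$ are the
$$\la^{i,j}=(4^{m_4-j},\,3^{m_3-i+j},\,2^{m_2+i+j},\,1^{m_1+i-j},\,0^{m_0-i})$$
with $i,j\geq0$ and all exponents nonnegative. The fiber $Z$ over a lattice of type $\la^{i,j}$ is the variety of two-step flags in $B$ with subspace $I$ of rank $i$ and quotient $J$ of rank $j$. Up to sign, its Euler class is
\begin{equation}\label{E:euler}
\varepsilon=c_{\rm top}\big(\Hom(Q\oplus I,J)\oplus\Hom(I,S)\big).
\end{equation}
Moreover,
$$d_\la(\la^{i,j})\geq D(i,j):=(i-j)^2+i(m_1-m_2)+j(m_3-m_2).$$
If $(i,j)\neq(0,0)$ and multiplication by $\varepsilon$ is injective on $H^{2u}(Z,k)$ for $0\leq u<v$, then $d_\la(\la^{i,j})\geq D(i,j)+2v$.
\end{lemma}

\begin{proof}
The fiber over $\Lambda$ consists of the flags $R\subseteq P\subseteq K\subseteq R'$. Set $I=P/R$ and $J=R'/K$. A dimension count gives the list of types. A general point of $Y$ has $i=j=0$, so $\pi$ is birational. The fibers have no odd cohomology, so the direct image is parity.

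Filter $P/tK$ by $tL_0/tK\subseteq L_1/tK$. The graded pieces of the subspace $\Lambda/tK$ are $J$, $S$, $R/L_1$. Those of the quotient $P/\Lambda$ are $L_0/R'$, $Q$, $I$. The locus in the Grassmannian where these have fixed dimensions is smooth, and its normal bundle has graded pieces $\Hom(J,Q)$, $\Hom(J,I)$ and $\Hom(S,I)$. This proves \eqref{E:euler}.

The normal bundle has rank $j(m_3-i+j)+ij+i(m_1+i-j)$, while $\dim Z=ij+m_2(i+j)$. The difference of these numbers is $D(i,j)$, and their sum is $\delta$. Thus $H_{\delta-d}(Z,k)\cong H^{d-D(i,j)}(Z,k)$, and the remaining statements follow from Section~\ref{SS:forms}.
\end{proof}

\subsection{Combining the two constructions}\label{SS:family}
Suppose that the complex $\E_{\la'}$ in Lemma~\ref{L:raise} comes from a type as in Section~\ref{SS:res}, for the chain $L_0\supseteq L_1\supseteq tL_0$, and that $c\equiv0$. We allow the chain to have been refined between $L_1$ and $tL_0$, so that $e\geq2$. The varieties $Y$ for the various hyperplanes $N$ then form a resolution $\widetilde Y$ of $\overline{O_\la}$. Section~\ref{SS:forms} applies to it.

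\begin{lemma}\label{L:family}
Suppose that $\mu$ has $a+1\geq1$ parts equal to $e+1$, and no larger part congruent to $0$ or $1$. Let $\mu'$ be obtained by lowering one part $e+1$ to $e$. In the fiber of $\widetilde Y$ over $\Lambda\in O_\mu$, let $Z'$ be the locus where $\Lambda$ has type $\mu'$ relative to the chain given by $N$. Then $Z'$ is a flag bundle of $B$ over $\PP^a$, and its Euler class is given by \eqref{E:euler}. If $\eta$ is the hyperplane class of $\PP^a$, then
$$c(B)=1+\eta,\qquad c(Q)=(1+\eta)^{-1},\qquad c(S)=1.$$
\end{lemma}

\begin{proof}
In the notation of Lemma~\ref{L:raise}, one has $\Gamma_{e+1}=\Gamma$ and $b=0$. So $N$ ranges over the projective space of hyperplanes containing $\Gamma_1$. By \eqref{E:length}, the condition $\Lambda\in O_\mu$ is open among the pairs $(N,\Lambda)$ of relative type $\mu'$. Hence $Z'$ has no normal directions besides those in Lemma~\ref{L:res}.

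As $N$ varies, only the step of index $e+1$ in the filtration of $\Lambda/t\Lambda$ moves. The effect is to transfer the line bundle $\Gamma/N=\mathcal O(1)$ from degree $e+1$ to degree $e$. This gives the Chern classes.
\end{proof}

In the remaining sections a type is written as a string of digits, with $\bar1=-1$. In a list of bounds for $\la$, an entry $\mu_d$ means that $d_\la(\mu)\geq d$. A \emph{complete} list contains every type in $\overline{O_\la}$.

\section{Type $\mathrm A_4$, $p\neq2$}\label{S:A4}

\subsection{}\label{SS:reduce}
Let $n=5$ and let $p$ be odd. We show that every restricted type, of any period, is tame. By (iii) of Section~\ref{SS:lattices}, we may assume either that $e=1$, or that for each $c$ some part $\equiv c$ exceeds some part $\equiv c+1$. In the latter case all residues occur, so $e\leq5$.

The value $e=5$ is impossible, since the five parts would decrease around a cycle. If $e=4$, we may assume that $0$ is the repeated residue. The residues of the parts must then be $0,1,2,3,0$ in this order, so up to a constant
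$$\la=\theta:=(12,9,6,3,0).$$

We will prove that all restricted types with $e\leq3$ are plain. Section~\ref{SS:small} covers those of spread less than $2e$. For $e\leq2$ only $43210$ is left. For $e=3$, the sequences of differences $\la_i-\la_{i+1}$ that are left are, up to mirror,
$$2202,\quad 2211,\quad 2112,\quad 2220,\quad 2221,\quad 2222,\qquad 2121,\quad 1221,\quad 2212.$$
The last three belong to $64310$, $65310$ and $75320$, which reduce to $e=2$ by (iii). The first six belong to $64220$, $64210$, $64320$, $64200$, $75310$ and $7531\bar1$.

\subsection{The type $43210$, $e=2$}
Lemma~\ref{L:res} gives the bounds $42211_1$, $33220_1$ and $32221_0$. Over $32221$ the fiber is the flag variety of $\mathbb C^3$. With $x=c_1(I^*)$ and $y=c_1(J)$, its Euler class is $xy(x+y)$, which has degree $2$. Since $p$ is odd, we obtain the complete list
\begin{equation}\label{E:43210}
43210_0,\quad 42211_1,\quad 33220_1,\quad 32221_2.
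\end{equation}
In particular $43210$ is plain.

\subsection{Spread six, $e=3$}
Apply Lemma~\ref{L:raise} with $\la'_1=5$. All parts of the types $\mu'$ lie between $0$ and $5$, and their bounds come from \eqref{E:gr25} and parity. Raising a $5$ leaves the bound unchanged. Raising a $2$ changes it by the number of $5$'s minus the number of $3$'s. The last column lists the types $\mu\neq\la$ whose resulting bound is not positive.
$$
\begin{array}{|c|l|l|}
\hline
\la&\text{complete list for }\la'&\text{bounds}\leq0\text{ for }\la\\ \hline
64220&54220_0,\ 53221_1,\ 43222_2&\text{none}\\
64210&54210_0,\ 53211_2,\ 44220_1,\ 43221_2&\text{none}\\
64320&54320_0,\ 53321_2,\ 43322_2&54330_0,\ 43332_0\\
64200&54200_0,\ 53210_1,\ 43220_1,\ 33221_3&43320_0\\ \hline
\end{array}
$$
The only entry in the last column that is not restricted is $54330$. The type $\la=64320$ is its own mirror, so $d_\la(54330)=d_\la(63321)$. The type $63321$ arises only from $53321$, so this number is at least $2$. Hence all four types are plain.

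\subsection{Spreads seven and eight, $e=3$}
Refine the chain in \eqref{E:43210} to period $3$ by inserting a lattice strictly between $L_1$ and $tL_0$. The orbits $O_{43210}$ and $O_{32221}$ each split into a dense orbit and an orbit of codimension one. The list becomes the following complete list for $65310$:
$$65310_0,\quad 64320_1,\quad 63321_1,\quad 54330_1,\quad 53331_2,\quad 43332_3.$$
Raising a part divisible by $3$ gives a complete list for $75310$:
$$75310_0,\quad 65410_1,\quad 65311_1,\quad 74320_1,\quad 64420_1,$$
$$73321_1,\quad 64321_2,\quad 54331_2,\quad 44332_2,\quad 54430_0.$$

Apply Lemma~\ref{L:family} to $\mu=54430$. Here $\mu'=54330$ has $(i,j)=(0,1)$, and the whole fiber is the surface of quotient lines $J$ of a bundle $B$ of rank two on $\PP^1$. With $y=c_1(J)$ one has $y^2=\eta y$. Thus $\varepsilon=y^2+\eta y$ has degree $2$. By Section~\ref{SS:forms}, the last entry improves to $54430_2$, and $75310$ is plain.

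Now lower a part divisible by $3$ to obtain bounds for $\la=7531\bar1$. The type $75310$ yields $\la$ and $75210_1$. For the other entries, $b-a$ is negative only when a $3$ is lowered in $73321$, $64321$ or $44332$, and then it equals $-1$. So the only $\mu\neq\la$ whose bound is not positive is $73221$, with bound $0$. But $\la$ is its own mirror, and the mirror of $73221$ is $5443\bar1$, which arises only from $54430_2$. Therefore
\begin{equation}\label{E:nine}
d_{7531\bar1}(\mu)\geq1\quad\text{for all }\mu\neq7531\bar1 .
\end{equation}
This completes the proof that all restricted types with $e\leq3$ are plain, and hence tame.

\subsection{The type $\theta$}
Let $e=4$ and $\la'=(11,9,6,3,0)$. By (iii) and (i), this type reduces to $7531\bar1$. So \eqref{E:nine} shows that $d_{\la'}(\mu')\geq1$ for $\mu'\neq\la'$. Each $\mu'$ has just one part divisible by $4$, so $b-a\geq-1$ in Lemma~\ref{L:raise}. For $\mu'=\la'$ one has $a=0$. It follows that $\E_\theta$ is perverse.

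Let $\mu=\kappa+4\ga\neq\theta$ be a constituent. Since $\ell(\theta)=10$, parity gives
$$\ell(\kappa)+\langle\ga,2\rho^\vee\rangle\leq8.$$
In particular, $\kappa$ reduces to a period $e\leq3$ and is plain. As a weight of $\SL_5$, $\ga$ is zero, a fundamental weight, $2\omega_1$, $2\omega_4$ or $\omega_1+\omega_4$. For odd $p$, the module $\Delta(\ga)$ is simple in all of these cases except possibly the last.

Suppose that $\ga=(1,0,0,0,-1)$. Then $\ell(\kappa)=0$, so $\kappa$ has spread at most $3$. All four residues occur in $\kappa$. Its parts are therefore $u,u+1,u+2,u+3$ for some integer $u$, with one of them repeated. Their sum lies between $5u+6$ and $5u+9$, so it is not divisible by $5$. But this sum must equal the sum of the parts of $\theta$, which is $30$. Hence this case does not occur, and $\theta$ is tame.

By Theorem~\ref{T:criterion}, the TMC holds for $\SL_5$ when $p$ is odd.

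\section{Types $\mathrm A_4$, $\mathrm A_5$ and $\mathrm A_6$, $p=2$}\label{S:two}

\subsection{}
Let $e=p=2$ and $n\leq7$. A restricted type has spread at most $n-1$. We show that those of spread at most four are plain, and hence tame, and that the others are tame. Section~\ref{SS:small} covers spread at most three.

\subsection{Spread four}
We use Lemma~\ref{L:res}. Note that $\la^{i,i}$ is always restricted. If $m_2=1$, then $D(i,j)\geq(i-j)^2$, so $\la$ is plain. If $m_2\geq2$, then up to mirror $\la$ is one of
$$432210,\qquad 4432210,\qquad 4332210,\qquad 4322210.$$
In each case $m_0=m_1=1$. The possible pairs $(i,j)\neq(0,0)$ are $(1,0)$, $(0,1)$, $(1,1)$ and, for $4432210$ only, $(1,2)$. Put $x=c_1(I^*)$ and $y=c_1(J)$.

For $(1,0)$ and $(0,1)$, the fiber is $\PP^{m_2}$. The class $\varepsilon$ is the $f$th power of the hyperplane class, where $D(i,j)=f-m_2$. It is injective on $H^{2u}$ whenever $D(i,j)+2u\leq0$. Hence $d_\la(\la^{i,j})\geq1$.

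For $(1,1)$, the fiber is the incidence divisor in $\PP^{m_2+1}\times\PP^{m_2+1}$, and $\varepsilon=xy^{m_3}(x+y)$. The integral of $x^uy^v$ is $1$ if $\{u,v\}=\{m_2,m_2+1\}$, and is $0$ otherwise.
\begin{itemize}
\item If $m_2=2$, then $D(1,1)\geq-2$ and $\int\varepsilon y^{3-m_3}=1$.
\item If $m_2=3$, then $D(1,1)=-4$, and $\int\varepsilon x^uy^{4-u}=1,2,1$ for $u=1,2,3$. So $\varepsilon$ is injective on $H^0$ and on $H^2$ modulo $2$.
\end{itemize}
In both cases $d_\la(\la^{1,1})\geq0$.

For $(1,2)$, the type $\la^{1,2}=3322222$ is restricted, and $D(1,2)=-2$. Here $\varepsilon=c_2(J)^2c_2(I^*\otimes J)$. The class $c_2(J)^3$ is the class of a point in the Grassmannian of rank two quotients of $B=\mathbb C^5$. Hence $\int\varepsilon\,c_2(J)=\int_{\PP^2}x^2=1$, and $d_\la(\la^{1,2})\geq0$.

Thus every restricted type of spread four is plain.

\subsection{Spread five}\label{SS:five}
Up to mirror there are four restricted types of spread five. We apply Lemma~\ref{L:raise} with $\la'_1=4$, starting from the bounds $D(i,j)$. Raising an even part $s$ changes the bound by the number of even parts greater than $s$ minus the number of odd parts greater than $s$.
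$$
\begin{array}{|c|l|l|}
\hline
\la&\text{complete list for }\la'&\text{bounds}\leq0\text{ for }\la\ (\mu\neq\la)\\ \hline
543210&443210_0,\ 433220_1,\ 442211_1,&433320_0,\ 532221_0,\ 433221_0,\\
&432221_0,\ 332222_1&333222_{-1}\\ \hline
5432110&4432110_0,\ 4332210_1,\ 3332220_4,&4432111_0,\ 4333210_0,\\
&4422111_2,\ 4322211_1,\ 3322221_2&3332221_0\\ \hline
5433210&4433210_0,\ 4333220_2,\ 4432211_1,&4433310_0,\ 4433211_0,\ 4333320_0,\\
&4332221_1,\ 3332222_3&4333221_0,\ 3333222_0\\ \hline
5432100&4432100_0,\ 4332200_1,\ 4422110_1,&4333200_0,\ 5322210_0,\ 4332210_0,\\
&4322210_0,\ 3322220_1,\ 4222211_1,&3332220_{-1},\ 3322221_{-1}\\
&3222221_0&\\ \hline
\end{array}
$$

We claim that each of the three bounds $-1$ improves to $1$. Lemma~\ref{L:family} applies in each case. The variety $Z'$ is the only component of the fiber of top dimension: the sole other contribution comes from raising the $0$ in $3322220$, and this has bound $3$. By Section~\ref{SS:forms}, it is enough to find a class in $H^2(Z')$ whose product with $\varepsilon$ has odd degree.

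In all three cases $J$ has rank two, while $Q\oplus I$ and $B/I$ have rank three. Integrate $c_{\rm top}(\Hom(Q\oplus I,J))$ over the choice of $J$. By the Thom-Porteous formula \cite[\S14.4]{Ful}, the result is $c_2^2-c_1c_3$, where
$$1+c_1+c_2+\cdots=\frac{c(B/I)}{c(Q)c(I)}=\left(\frac{1+\eta}{c(I)}\right)^{2}.$$
Put $\sigma=c_1(I^*)$. Modulo $2$ we have $c_1=0$ and $c_2=(\eta+\sigma)^2$. Since $\eta^3=0$, it follows that $c_2^2-c_1c_3\equiv\sigma^4$.

For $333222$ and $3332220$, the bundle $I$ is a line in a bundle $B$ of rank four on $\PP^2$, and $S=0$. The direct image of $\sigma^4$ is $-c_1(B)=-\eta$. Hence $\int\varepsilon\eta$ is odd.

For $3322221$, the bundle $I$ is a plane in a bundle $B$ of rank five on $\PP^1$, and $S$ is a trivial line bundle. In terms of the Schur classes of $I^*$,
$$\sigma^5c_2(I^*)=5s_{(4,3)}+4s_{(5,2)}+s_{(6,1)}.$$
The direct images of these three Schur classes are $-\eta$, $0$ and $0$. Hence $\int\varepsilon\sigma$ is odd, and the claim is proved.

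All four complexes are therefore perverse. Each type with bound $0$ in the last column has the form $\kappa+2\ga$, where $\kappa$ has spread at most four and $\ga$ is zero or a fundamental weight. So the four types are tame.

\subsection{Spread six}
The only restricted type left is $\la=543210\bar1$, with $n=7$. Lemma~\ref{L:raise} and the claim in Section~\ref{SS:five} give the following complete list for $\la'=5432100$:
$$5432100_0,\quad 4333200_0,\quad 5322210_0,\quad 4332210_0,$$
$$4433100_1,\quad 4432110_1,\quad 5332200_1,\quad 5422110_1,\quad 5222211_1,$$
$$3332220_1,\quad 3322221_1,\quad 4322211_2,\quad 4422111_3.$$
Lowering an even part $s$ changes the bound by the number of even parts less than $s$ minus the number of odd parts less than $s$.

The only negative bound obtained is $5222111_{-1}$. The type $\la$ is its own mirror, and the mirror of $5222111$ is $333222\bar1$, which arises only from $3332220_1$. Hence $d_\la(5222111)\geq1$, and $\E_\la$ is perverse. The types other than $\la$ that receive the bound $0$ are
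$$433320\bar1,\quad 5421110,\quad 3333200,\quad 4421111,\quad 5322110,\quad 433221\bar1,$$
$$4333100,\quad 4431110,\quad 3332210,\quad 4322111,\quad 4332110,\quad 3322211,\quad 532221\bar1.$$
Each has the form $\kappa+2\ga$ with $\kappa$ of spread at most four. The weight $\ga$ is zero or fundamental, except for $532221\bar1$, where $\ga=\omega_1+\omega_6$. The Weyl module $\Delta(\omega_1+\omega_6)=\mathfrak{sl}_7$ is simple, because $2$ does not divide $7$. Therefore $\la$ is tame.

By Theorem~\ref{T:criterion}, the TMC holds for $\SL_n$ when $p=2$ and $n\leq7$. Together with Section~\ref{S:A4}, this proves Theorem~\ref{T:main}.

\end{document}
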